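\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cA}{\mathscr{A}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Multi-range percolation on oriented trees:\\ a convergent expansion of the critical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bond percolation on the oriented $d$-ary tree in which edges to children are open with probability $p$, and edges to descendants $k$ generations below are open with probability $q$. De Lima, Szab\'o and Valesin found two terms of the expansion of the critical curve $q_c(p)$ as $k\to\infty$. We express $q_c(p)$ as an explicit series that converges geometrically for all $d\ge2$, $k\ge2$ and $p\in[0,d^{-1}]$. We deduce the expansion in $k$ to every order, with error bounds uniform in $p$ and $d$. We also prove a conjecture of Couronn\'e, Gallo and Rolla on the convexity of the curve, and show that the curve has exactly three inflection points when $k$ is large. Finally, we give a convergent series for the threshold when edges of all lengths are allowed.
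\end{abstract}

\section{Introduction}
\subsection{Background and motivation}

Multi-range percolation on oriented trees was introduced by de Lima, Rolla and Valesin~\cite{LRV19}. One orients the $d$-ary tree away from its root and adds an edge from each vertex to each of its descendants $k$ generations below. The original edges are open with probability $p$ and the added ones with probability $q$. It was shown in~\cite{LRV19} that the critical value $q_c(p)$ is continuous in $p$, and strictly decreasing in $p$ and in $k$ as long as it is positive.

De Lima, Szab\'o and Valesin~\cite{LSV23} used multi-type branching processes to prove that, for fixed $p<d^{-1}$ and $k\to\infty$,
\begin{equation}\label{eq:LSV}
q_c(p)=\frac{1-pd}{d^k}+\frac{(1-pd)^2p^2d}{1-p^2d}\cdot\frac1{d^{2k}}+o(d^{-2k}).
\end{equation}
They also showed that $q_c(p)>(1-pd)d^{-k}$ for $0<p<d^{-1}$.

Couronn\'e~\cite{C23} and Couronn\'e, Gallo and Rolla~\cite{CGR25} allowed any finite set of edge lengths. In~\cite{CGR25} the critical surface is shown to lie in the zero set of a determinant, whose order is exponential in the largest length. For the model above, this gives a closed formula when $k=2$. The same paper proves that
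\begin{equation}\label{eq:CGR}
\frac{1-pd}{d^k(1-p^k)}\le q_c(p)\le\frac{1-pd}{d^k-pd}.
\end{equation}
These two bounds differ at order $d^{-2k}$. It is conjectured in~\cite[Conjecture~1]{CGR25} that $q_c$ fails to be concave near $p=0$ for every $k\ge2$, and this is derived there from an unproved assumption. A non-oriented model with $k=2$ on random trees is studied in~\cite{MS26}.

To our knowledge, no term beyond those in~\eqref{eq:LSV} has been found. Here we obtain all of them, from a series that converges for every value of the parameters. For comparison, the critical probability of $\mathbb Z^n$ has an expansion in $1/n$ to all orders~\cite{HS05}, but that expansion is expected to diverge; see the discussion in~\cite{K25}.

\subsection{Description of the model and results}

Let $d,k\ge2$ be integers, and consider the rooted tree in which every vertex has $d$ children. A \emph{short} edge points from a vertex to one of its children. A \emph{long} edge points from a vertex to one of its descendants $k$ generations below. Edges are open independently, with probability $p$ if short and $q$ if long. Let $\mathscr C$ be the set of vertices reached from the root by open oriented paths. We say that there is percolation if $\mathbb P(|\mathscr C|=\infty)>0$, and we let $q_c(p)$ be the infimum of the values of $q$ for which this happens. Since $q_c(p)=0$ for $p\ge d^{-1}$ (see~\cite{LRV19}), we take $p\in[0,d^{-1}]$. We write
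\[
t=1-pd,\qquad w=p^2d,
\]
and $[y^m]f$ for the coefficient of $y^m$ in a power series $f$.

For $\ell\ge1$, let $\mathscr T_\ell$ be the finite family of sets of integers $T=\{0=v_1<\dots<v_\ell\}$ with $v_{i+1}-v_i<k$ for all $i$. The points of $T\cup(T+k)$ divide $[0,v_\ell+k]$ into \emph{segments}. A segment $[a,b]$ is \emph{free} if $a\in T$ and $b\in T+k$, and \emph{forced} otherwise. Define
\begin{equation}\label{eq:alpha}
\alpha_\ell=(-1)^\ell\sum_{T\in\mathscr T_\ell}d^{\,v_\ell+k}\prod_{[a,b]\text{ forced}}p^{b-a}\prod_{[a,b]\text{ free}}(p^{b-a}-1),
\qquad F(q)=\sum_{\ell\ge1}\alpha_\ell q^\ell .
\end{equation}
For example,
\begin{equation}\label{eq:alpha12}
\alpha_1=d^k(1-p^k),\qquad \alpha_2=-d^k\sum_{r=1}^{k-1}w^r(1-p^{k-r}).
\end{equation}
Let $b_m=\frac1m[q^{m-1}](q/F(q))^m$ be the coefficients of the inverse series of $F$. Thus $b_1=1/\alpha_1$, $b_2=-\alpha_2/\alpha_1^3$, and $b_m$ is a rational function of $\alpha_1,\dots,\alpha_m$. Our main result is an exact formula for the critical curve.

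\begin{theorem}\label{thm:series}
For all $d,k\ge2$ and $p\in[0,d^{-1}]$ we have $F(q_c(p))=1-pd$ and
\[
q_c(p)=\sum_{m\ge1}b_m\,(1-pd)^m .
\]
For every $M\ge1$, the terms with $m>M$ have absolute sum at most $d^{-k}\big(\frac43d^{-k/2}\big)^{M+1}$.
\end{theorem}

Note that $\frac43d^{-k/2}\le\frac23$. The first term of the series is the lower bound in~\eqref{eq:CGR}, and the first two terms already give~\eqref{eq:LSV} with an explicit error.

We next describe the dependence on $k$ at every order. Let $\cR$ be the ring of rational functions of $(p,d)$, with rational coefficients, that are defined and bounded on the set $\{(p,d):d\ge2,\ 0\le p\le d^{-1}\}$.

\begin{theorem}\label{thm:orders}
There are polynomials $Y_1,Y_2,\ldots\in\cR[\kappa,\eta]$, and constants $C_J$ depending only on $J$, such that for all $J\ge0$, $d,k\ge2$ and $p\in[0,d^{-1}]$,
\[
\bigg|\,q_c(p)-\frac{t}{d^k}\bigg(1+\sum_{j=1}^J\frac{Y_j\big(kt,(pd)^k\big)}{d^{jk}}\bigg)\bigg|\le \frac{C_J\,t}{d^{(J+2)k}} .
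\]
For each $j$, the value $Y_j(kt,(pd)^k)$ is bounded uniformly in $p,d,k$, and $\gamma_j:=Y_j(\kappa,0)$ does not depend on $\kappa$. The first two polynomials are $Y_1=\gamma_1+\eta$ and
\[
Y_2=\gamma_2+\eta\bigg[\frac{t\kappa+3tw}{1-w}-pd-\frac{t^2(1+p)}{(1-p)(1-w)}-\frac{t^2w}{(1-w)^2}\bigg]+\eta^2\bigg[2-\frac{t}{1-w}\bigg],
\]
where
\[
\gamma_1=\frac{tw}{1-w},\qquad \gamma_2=\frac{t^2w^2}{(1-w)^2}+\frac{t^3(1-p)w}{(1-w)^3(1-pw)} .
\]
\end{theorem}

The proof gives a finite procedure for computing each $Y_j$. Since the bound is uniform, it also covers the window $1-pd\asymp1/k$, in which~\eqref{eq:LSV} misses the leading correction, and the limit $d\to\infty$ with $k$ fixed. We do not know whether the rearranged series $\sum_jY_jd^{-jk}$ converges. Its part consisting of pure powers of $d^{-k}$ does converge, and we can say exactly how far this part describes $q_c$.

\begin{theorem}\label{thm:powers}
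Fix $d\ge2$ and $p\in(0,d^{-1})$. The power series $\sum_j\gamma_j\eps^j$ has radius of convergence larger than $1/4$, and as $k\to\infty$,
\[
q_c(p)=\frac{t}{d^k}\bigg(1+\sum_{j\ge1}\frac{\gamma_j}{d^{jk}}+(1+o(1))\,p^k\bigg).
\]
\end{theorem}

In particular, the error term in~\eqref{eq:LSV} is asymptotic to
\[
t\gamma_2\,d^{-3k}\ \text{ if }0<p<d^{-2},\qquad
t(\gamma_2+1)\,d^{-3k}\ \text{ if }p=d^{-2},\qquad
t\,(p/d)^k\ \text{ if }p>d^{-2}.
\]

We now turn to the shape of the curve. Part (i) below proves the conjecture of~\cite{CGR25}.

\begin{theorem}\label{thm:shape}
\begin{itemize}
\item[$\mathrm{(i)}$] For all $d,k\ge2$, the restriction of $q_c$ to $[0,d^{-1}]$ is analytic, endpoints included. We have $q_c'(0)=-d^{1-k}$ and
\[
q_c''(0)=\frac{2}{d(d-1)}\ \text{ if }k=2,\qquad q_c''(0)=\frac{2d}{d^k(d^k-1)}\ \text{ if }k\ge3 .
\]
Hence $q_c$ is strictly convex near $0$.
\item[$\mathrm{(ii)}$] For each $d\ge2$ and all large $k$, the function $q_c''$ has exactly three zeros in $[0,d^{-1}]$, and they are simple. From left to right, the curve is convex, concave, convex and concave.
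\end{itemize}
\end{theorem}

Finally, we allow edges of all lengths. Let $(a_j)_{j\ge1}$ be a probability vector. Join every vertex to all its descendants, and let an edge spanning $j$ generations be open with probability $\min\{1,\lambda a_jd^{-j}\}$. Denote by $\lambda_c$ the percolation threshold in $\lambda$. In Section~\ref{sec:blocks} we define an explicit power series $\Phi(\lambda)=\lambda+\cdots$, as a signed sum over finite graphs; see~\eqref{eq:Phi}.

\begin{theorem}\label{thm:general}
For every $d\ge2$ and every probability vector $(a_j)_{j\ge1}$,
\[
\lambda_c=\sum_{m\ge1}\frac1m[\lambda^{m-1}]\bigg(\frac{\lambda}{\Phi(\lambda)}\bigg)^m,
\]
and the series converges geometrically.
\end{theorem}

As $(a_j)$ varies, this parametrizes the critical surface of~\cite{CGR25}. It also covers models of unbounded range.

\subsection{Discussion of proofs and organization of the paper}

Like~\cite{CGR25}, we work with connection probabilities along a single ray of the tree. In Section~\ref{sec:blocks} we write them as signed sums over unions of paths, and we cut these unions into irreducible blocks. Both steps are classical in the series expansions of directed percolation. The first is due to Arrowsmith and Essam~\cite{AE77}, and the second is the non-nodal expansion, which goes back to Bhatti and Essam; see~\cite{J99}. What we add is an estimate, Lemma~\ref{lem:kraft}, which is strong enough to make the sum over blocks converge absolutely on the whole critical surface, even for $d=2$.

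In Section~\ref{sec:series} we combine this estimate with Lagrange inversion to prove Theorems~\ref{thm:series} and~\ref{thm:general}.

Section~\ref{sec:orders} contains the proofs of Theorems~\ref{thm:orders} and~\ref{thm:powers}. Every block with $\ell$ long edges is obtained by stretching one of finitely many blocks that do not depend on $k$, and the sum over stretchings can be evaluated by partial fractions.

In Section~\ref{sec:shape} we prove Theorem~\ref{thm:shape}, using the series of Theorem~\ref{thm:series} for complex $p$.

\section{The block expansion}\label{sec:blocks}

In this section edges of all lengths are allowed. An edge spanning $j$ generations is open with probability $p_j$, where $\sum_jp_jd^j<\infty$.

An oriented path from the root to a vertex visits only ancestors of that vertex. So a vertex in generation $n$ belongs to $\mathscr C$ with probability $u_n$, defined as follows. On $\N_0$, let each edge $e=\langle v,v'\rangle$ with $v<v'$ have length $|e|=v'-v$ and be open with probability $p_{|e|}$, independently. Then $u_n$ is the probability that an open oriented path joins $0$ to $n$. Put $U(z)=\sum_{n\ge0}u_nz^n$, so that $\mathbb E|\mathscr C|=U(d)$.

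A \emph{diagram} of length $n=n(H)\ge1$ is a set of edges $H$ that is a non-empty union of oriented paths from $0$ to $n$. Equivalently, its vertex set $V(H)\subseteq[0,n]$ contains $0$ and $n$, every vertex other than $n$ has an outgoing edge, and every vertex other than $0$ has an incoming edge. We set
\[
\sgn(H)=(-1)^{|H|-|V(H)|+1}.
\]
An edge $\langle v,v'\rangle$ \emph{jumps over} the integers strictly between $v$ and $v'$. A diagram of length $n$ is a \emph{block} if each of $1,\dots,n-1$ is jumped over by one of its edges. A block is \emph{trivial} if it is a single edge. Define
\begin{equation}\label{eq:N}
N(z)=\sum_{H\text{ block}}\sgn(H)\,z^{n(H)}\prod_{e\in H}p_{|e|}.
\end{equation}
The series in Theorem~\ref{thm:general} is
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\sum_{H\text{ block}}\sgn(H)\,d^{\,n(H)}\lambda^{|H|}\prod_{e\in H}a_{|e|}d^{-|e|}.
\end{equation}

We will build diagrams by the following \emph{exploration}. Keep a set of active vertices, initially $\{0\}$. At each step, remove the smallest active vertex, select a non-empty finite set of edges leaving it, and make their endpoints active. A diagram $H$ arises from exactly one sequence of selections, which ends with the active set $\{n(H)\}$. When $v$ becomes the smallest active vertex, the other active vertices are the endpoints of the edges of $H$ that jump over $v$. So $H$ is a block if and only if the active set is a singleton only at the start and at the end.

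\begin{lemma}\label{lem:renewal}
As formal power series, $U(z)(1-N(z))=1$.
\end{lemma}
\begin{proof}
Fix $n\ge1$. Let $\omega_e$ be the indicator that $e$ is open, and $\xi_v$ the indicator that $v$ is joined to $n$. Then $\xi_n=1$, and for $v<n$,
\[
\xi_v=1-\prod_{v<v'\le n}(1-\omega_{\langle v,v'\rangle}\xi_{v'})
=\sum_{\varnothing\ne I\subseteq(v,n]}(-1)^{|I|-1}\prod_{v'\in I}\omega_{\langle v,v'\rangle}\xi_{v'} .
\]
Start from $\xi_0$. In each term, apply this identity to the factor $\xi_v$ of smallest index and use $\xi_{v'}^2=\xi_{v'}$. Repeat until only $\xi_n$ remains. This reproduces the exploration, so we obtain one term for each diagram $H$ of length $n$. The exponents $|I|-1$ add up to $|H|-|V(H)|+1$. Taking expectations,
\[
u_n=\sum_{H\text{ diagram of length }n}\sgn(H)\prod_{e\in H}p_{|e|}.
\]
Cutting a diagram at the integers that are not jumped over gives a bijection between diagrams and finite non-empty sequences of blocks. The length and the number $|H|-|V(H)|+1$ are both additive under concatenation. Hence $U=1+N+N^2+\cdots$.
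\end{proof}

\begin{lemma}\label{lem:two}
A non-trivial block $H$ contains two edge-disjoint paths from $0$ to $n(H)$. In particular, $2n(H)\le\sum_{e\in H}|e|$.
\end{lemma}
\begin{proof}
Suppose that $\langle v,v'\rangle$ lies on every path from $0$ to $n(H)$ in $H$. Each edge of $H$ lies on such a path, so no edge jumps over $v$ or $v'$. Then $v=0$ and $v'=n(H)$, and $H$ is trivial. The claim now follows from Menger's theorem.
\end{proof}

\begin{lemma}\label{lem:kraft}
Let $x_j\ge0$ satisfy $\prod_j(1+x_j)\le2$. Then
\begin{equation}\label{eq:kraft}
\sum_{H\text{ non-trivial block}}\ \prod_{e\in H}x_{|e|}\le\prod_j(1+x_j)-1-\sum_jx_j .
\end{equation}
If $p_j$ and $z$ are complex numbers with $|p_j|d^{j/2}\le x_j$ and $|z|\le d$, then the same bound holds for the absolute sum of the terms of~\eqref{eq:N} that come from non-trivial blocks.
\end{lemma}
\begin{proof}
Run the exploration at random. At each step, select the edges whose lengths form the finite non-empty set $I$ with probability $\prod_{j\in I}x_j$. These numbers add up to $\prod_j(1+x_j)-1\le1$, and with the remaining probability we abort. Stop the first time that a step leaves a single active vertex.

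The procedure stops with a given block $H$ with probability $\prod_{e\in H}x_{|e|}$, and these events are disjoint. If $H$ is non-trivial, then at least two edges were selected in the first step. The probability of this is the right-hand side of~\eqref{eq:kraft}. For the second assertion, Lemma~\ref{lem:two} gives $|z|^{n(H)}\le\prod_{e\in H}d^{|e|/2}$.
\end{proof}

The coefficients of $N$ have both signs, so some care is needed to locate the critical point.

\begin{lemma}\label{lem:critical}
Let the $p_j=p_j(\tau)$ be continuous non-decreasing functions of $\tau\in[0,\tau_0]$, with $\sum_jp_j(\tau_0)d^j<\infty$ and $\prod_j(1+p_j(\tau_0)d^{j/2})\le2$. Write $N_\tau$ for the series~\eqref{eq:N}. Assume that $N_0<1$ on $[0,d]$ and that $N_{\tau_0}(d)>1$. Then the percolation threshold $\tau_c$ belongs to $(0,\tau_0)$, and $N_{\tau_c}(d)=1$.
\end{lemma}
\begin{proof}
If $d^nu_n>1$ for some $n$, then there is percolation. Indeed, let the offspring of a vertex be the vertices $n$ generations below that it reaches by open paths. This defines a Galton--Watson process inside $\mathscr C$, with mean $d^nu_n$.

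By Lemma~\ref{lem:kraft}, $N_\tau(z)$ is holomorphic in $|z|<d$ and jointly continuous on $[0,\tau_0]\times[0,d]$. So $M(\tau)=\max_{z\in[0,d]}N_\tau(z)$ is continuous.

Suppose $M(\tau)>1$. Then $N_\tau(z)=1$ for some $z\in(0,d)$, and Lemma~\ref{lem:renewal} forces $U(z)=\infty$. Hence $d^nu_n>1$ for some $n$, and there is percolation.

Suppose $M(\tau)<1$. Then $1/(1-N_\tau)$ is holomorphic near every point of $[0,d)$. By Pringsheim's theorem~\cite[Theorem~IV.6]{FS09}, a power series with non-negative coefficients is singular at its radius of convergence. So $U$ has radius at least $d$. Letting $z\uparrow d$, we get $\mathbb E|\mathscr C|=1/(1-N_\tau(d))<\infty$, and there is no percolation.

It follows that $\tau_c\in(0,\tau_0)$ and $M(\tau_c)=1$. For $\tau<\tau_c$ we have $d^nu_n\le1$ for all $n$, and by continuity this also holds at $\tau_c$. Thus $N_{\tau_c}(z)=1-1/U(z)<1$ for $z\in[0,d)$, and the maximum is attained at $z=d$.
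\end{proof}

\section{Convergent series for the threshold}\label{sec:series}

We will use Lagrange's theorem in the following form; see~\cite[\S7.32]{WW27}.

\begin{lemma}\label{lem:lagrange}
Let $\varphi$ be holomorphic in the disc $|y|<y_0$, with $|\varphi|\le K$. If $|t|K<y_0$, then the equation $y=t\varphi(y)$ has exactly one solution in this disc, namely $\sum_{m\ge1}\frac{t^m}{m}[y^{m-1}]\varphi(y)^m$.
\end{lemma}

\subsection{Two ranges}

Now take $p_1=p$, $p_k=q$ and all other $p_j=0$. A \emph{$k$-block} is a block whose edges have length $1$ or $k$. We write $s(H)$ and $\ell(H)$ for its numbers of short and long edges.

\begin{lemma}\label{lem:alpha}
For $\ell\ge1$, the number $\alpha_\ell$ is the sum of $\sgn(H)p^{s(H)}d^{\,n(H)}$ over all $k$-blocks with $\ell(H)=\ell$. Consequently, $N(d)=pd+F(q)$ whenever the sum over blocks converges absolutely.
\end{lemma}
\begin{proof}
Let $T=\{v_1<\dots<v_\ell\}$ be the set of starting points of the long edges of a diagram. Only long edges can jump over an integer. So the diagram is a block if and only if $T\in\mathscr T_\ell$ and $n=v_\ell+k$.

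Fix such a set $T$. The interior points of a segment meet no long edge, so $H$ contains either all the short edges of the segment or none of them. The segment $[a,b]$ must be present if $a\notin T$, because $a$ needs an outgoing edge. It must be present if $b\notin T+k$, because $b$ needs an incoming edge. There are no other constraints. Thus a block with this set $T$ is specified by an arbitrary choice of free segments to omit.

The number of segments is $|T\cup(T+k)|-1$. Hence $|H|-|V(H)|+1$ equals $\ell$ minus the number of omitted segments. Summing over the choices gives~\eqref{eq:alpha}. Finally, the only $k$-block without long edges is $\{\langle0,1\rangle\}$, which contributes $pd$.
\end{proof}

For complex $p$ with $|p|\sqrt d<1$, set
\begin{equation}\label{eq:theta}
D=d^{k/2},\qquad x=|p|\sqrt d,\qquad y_0=\frac{1-x}{1+x},\qquad \theta=\frac{|1-pd|}{y_0(D-x)} .
\end{equation}
Note that $(1+x)(1+y)\le2$ if and only if $y\le y_0$. In this case the right-hand side of~\eqref{eq:kraft}, for $x_1=x$ and $x_k=y$, equals $xy$. Therefore Lemmas~\ref{lem:kraft} and~\ref{lem:alpha} give
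\begin{equation}\label{eq:Fbound}
|F(y/D)-Dy|\le x|y|\qquad\text{for }|y|\le y_0 .
\end{equation}
In particular, $\varphi(y)=y/F(y/D)$ is holomorphic in $|y|<y_0$, and
\begin{equation}\label{eq:phibound}
|\varphi|\le\frac1{D-x},\qquad\Big|\varphi-\frac1D\Big|\le\frac{x}{D(D-x)} .
\end{equation}

\begin{lemma}\label{lem:terms}
For complex $p$ with $x<1$ and all $m\ge2$, we have $|b_m(1-pd)^m|\le\frac15d^{-k}\theta^m$. If $p\in[0,d^{-1}]$, then
\begin{equation}\label{eq:thetabound}
t\le\tfrac43\,y_0\big(1-\tfrac x2\big),\qquad \theta\le\tfrac43d^{-k/2},\qquad\theta\le10\,t\,d^{-k/2}.
\end{equation}
\end{lemma}
\begin{proof}
For $m\ge2$ we have $b_m=\frac1{mD}[y^{m-1}](\varphi^m-D^{-m})$. By~\eqref{eq:phibound},
\[
|\varphi^m-D^{-m}|\le\frac{mx}{D(D-x)^m}.
\]
Cauchy's estimate now gives $|b_m(1-pd)^m|\le D^{-2}xy_0\theta^m$. Moreover, $xy_0\le3-2\sqrt2<\frac15$.

Let $p\in[0,d^{-1}]$. Then $x\le1/\sqrt2$ and $t=1-x\sqrt d\le1-\sqrt2x$. The first inequality in~\eqref{eq:thetabound} follows from
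\[
4(1-x)(1-\tfrac x2)-3(1-\sqrt2x)(1+x)=1-(9-3\sqrt2)x+(2+3\sqrt2)x^2>0,
\]
where we used that the discriminant $91-66\sqrt2$ is negative. Since $D\ge2$, we have $D-x\ge D(1-\frac x2)$. This gives the second inequality. It also gives the third, because $y_0(1-\frac x2)>\frac1{10}$ for $x\le1/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:series}]
The case $p=d^{-1}$ is trivial, so assume $p<d^{-1}$. We apply Lemma~\ref{lem:critical} with $\tau=q\in[0,y_0/D]$. At $q=0$ we have $N(z)=pz<1$ on $[0,d]$. At $q=y_0/D$, the bound~\eqref{eq:Fbound} and the inequality $\theta<1$ give
\[
N(d)\ge pd+y_0(D-x)>1 .
\]
Hence $q_c<y_0/D$ and $F(q_c)=t$. In other words, $y=Dq_c$ solves $y=t\varphi(y)$ in the disc $|y|<y_0$. By~\eqref{eq:phibound} and $\theta<1$, Lemma~\ref{lem:lagrange} applies, and it yields $q_c=\sum_mb_mt^m$. Since $\theta\le\frac23$, Lemma~\ref{lem:terms} gives
\begin{equation}\label{eq:tail}
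\sum_{m>M}|b_m|t^m\le\tfrac35\,d^{-k}\theta^{M+1}\qquad(M\ge1).
\end{equation}
The second inequality in~\eqref{eq:thetabound} completes the proof.
\end{proof}

\subsection{Arbitrary ranges}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\lambda_0>0$ be such that the numbers $x_j=\lambda_0a_jd^{-j/2}$ satisfy $\prod_j(1+x_j)=2$. Then $x_j\le1$, so $p_j=\lambda a_jd^{-j}\le1$ for $\lambda\le\lambda_0$, and $N(d)=\Phi(\lambda)$. The trivial blocks contribute $\lambda$ to $\Phi$. Putting $\delta=1-\sum_jx_j$, we get from Lemma~\ref{lem:kraft} that
\[
|\Phi(\lambda)-\lambda|\le\delta\,|\lambda|/\lambda_0\qquad\text{for }|\lambda|\le\lambda_0 .
\]
By concavity of the logarithm,
\[
\sum_{j\ge2}x_j\ge\log\frac2{1+x_1}\ge\log\tfrac85-\tfrac45\big(x_1-\tfrac14\big).
\]
Since $\lambda_0=\sum_jx_jd^{j/2}$ and $1+\sqrt2>\frac{12}5$, it follows that
\[
\lambda_0-\delta\ge(1+\sqrt2)x_1+3\sum_{j\ge2}x_j-1\ge3\log\tfrac85-\tfrac25>1.01 .
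\]
Hence $\Phi(\lambda_0)>1$, and Lemma~\ref{lem:critical} gives $\lambda_c<\lambda_0$ and $\Phi(\lambda_c)=1$. Also, $|\lambda/\Phi(\lambda)|\le\lambda_0/1.01$ for $|\lambda|<\lambda_0$. Lemma~\ref{lem:lagrange} with $t=1$ gives the series. By Cauchy's estimate, its $m$th term is at most $\lambda_0\,1.01^{-m}$ in absolute value.
\end{proof}

\section{Asymptotics to all orders}\label{sec:orders}

In this section $\kappa$, $\eta$ and $\eps$ are indeterminates. To \emph{evaluate} an expression means to substitute
\[
\kappa=kt,\qquad\eta=(pd)^k,\qquad\eps=d^{-k}.
\]
Let $\cA=\cR+\eta\,\cR[\kappa,\eta]$, a subring of $\cR[\kappa,\eta]$. After evaluation we have $\kappa^i\eta\le\kappa^ie^{-\kappa}\le i!$. So every element of $\cA$ is bounded uniformly in $p,d,k$.

\subsection{Reduction to the coefficients of $F$}

\begin{proposition}\label{prop:structure}
For each $\ell\ge2$ there is a polynomial $A_\ell=\sum_{j\ge\ell/2}A_{\ell,j}\,\eps^j$, with $A_{\ell,j}\in\cA$, that evaluates to $t^{\ell-1}d^{-k\ell}\alpha_\ell$ for all $d,k\ge2$ and $p\in[0,d^{-1}]$.
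\end{proposition}

For $\ell=1$ the corresponding polynomial is $A_1=1-\eps\eta$, by~\eqref{eq:alpha12}. Before proving the proposition, we derive the general part of Theorem~\ref{thm:orders} from it. The formulas for $Y_1$ and $Y_2$ are established in Section~\ref{ss:explicit}.

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Define
\[
B_m=\frac1m[Y^{m-1}]\Big(\sum_{\ell\ge1}A_\ell Y^{\ell-1}\Big)^{-m}\in\cA[[\eps]].
\]
The substitution $q=td^{-k}Y$ in the definition of $b_m$ shows that $t\eps B_m$ evaluates to $b_mt^m$.

We have $B_1=1/A_1$. For $m\ge2$, the series $B_m$ is a rational linear combination of finitely many products $A_1^{-m-i}A_{\ell_1}\cdots A_{\ell_i}$, where $i\ge1$, each $\ell_j\ge2$, and $\sum_j(\ell_j-1)=m-1$. So $B_m$ is divisible by $\eps^{\lceil m/2\rceil}$. We can therefore define $Y_j\in\cA$ by
\[
\mathbf Y:=\sum_{m\ge1}B_m=1+\sum_{j\ge1}Y_j\eps^j .
\]
The boundedness of $Y_j$, and the fact that $Y_j(\kappa,0)$ does not depend on $\kappa$, follow from $Y_j\in\cA$.

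Fix $J$. Only the terms with $m\le2J+1$ contribute to $Y_1,\dots,Y_J$. Elements of $\cA$ are uniformly bounded, and $\eps\eta\le\frac14$ after evaluation. So each of these finitely many $B_m$ differs from its truncation at order $\eps^J$ by at most a constant times $d^{-(J+1)k}$, with a constant depending only on $J$. By~\eqref{eq:tail} and~\eqref{eq:thetabound}, the remaining terms satisfy
\[
\sum_{m>2J+1}|b_m|t^m\le10^{2J+2}\,t\,d^{-(J+2)k}.
\]
Theorem~\ref{thm:series} now gives the stated bound.
\end{proof}

By the formal version of Lagrange inversion, $\mathbf Y$ satisfies
\begin{equation}\label{eq:formal}
\sum_{\ell\ge1}A_\ell\mathbf Y^\ell=1\qquad\text{in }\cA[[\eps]].
\end{equation}
Since $A_1-1$ and all $A_\ell$ with $\ell\ge2$ are divisible by $\eps$, this equation determines $Y_1,Y_2,\dots$ recursively.

\subsection{Stretching blocks}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
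By continuity we may assume $0<p<d^{-1}$.

\smallskip\noindent\emph{Step 1: patterns.}
A \emph{pattern} is a pair $(h,G)$, where $h\ge2$ and $G$ is an $h$-block with $\ell$ long edges whose starting points occupy all residue classes modulo $h$. Then $h\le\ell$. So there are finitely many patterns, and they do not depend on $k$.

Given a pattern and positive integers $g_0,\dots,g_{h-1}$ with sum $k$, define
\[
\psi(bh+i)=bk+g_0+\dots+g_{i-1}\qquad(b\ge0,\ 0\le i<h).
\]
The map $\psi$ is increasing, and $\psi(v+h)=\psi(v)+k$. We \emph{stretch} $G$ by replacing each long edge $\langle v,v+h\rangle$ with $\langle\psi(v),\psi(v)+k\rangle$, and each short edge $\langle v,v+1\rangle$ with the path of short edges from $\psi(v)$ to $\psi(v+1)$. By the description of blocks in the proof of Lemma~\ref{lem:alpha}, the result is a $k$-block. It has the same sign as $G$.

Every $k$-block $H$ with $\ell$ long edges arises exactly once in this way. Indeed, the residues modulo $k$ of the starting points of its long edges determine $h$ and $g$, and $h\ge2$ because $0<v_2<k$. A vertex of $H$ with any other residue has exactly one incoming and one outgoing edge, both short. Suppressing these vertices recovers $G$.

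Write $n(G)=Bh+r$ with $0\le r<h$. Let $c_i$ be the number of short edges of $G$ that start in residue class $i$, and put
\[
\zeta_i=p^{c_i}d^{\one\{i<r\}},\qquad e_i=c_i-\one\{i<r\}\qquad(0\le i<h).
\]
The stretched block has $\sum_ic_ig_i$ short edges and length $Bk+\sum_{i<r}g_i$. By Lemma~\ref{lem:alpha},
\begin{equation}\label{eq:patterns}
d^{-k\ell}\alpha_\ell=\sum_{(h,G)}\sgn(G)\,d^{-k(\ell-B)}S(G),\qquad
S(G)=\sum_{\substack{g_0,\dots,g_{h-1}\ge1\\ g_0+\dots+g_{h-1}=k}}\ \prod_{i}\zeta_i^{g_i}.
\end{equation}
Note that $\zeta_i^k$ is the evaluation of $\eps^{e_i}\eta^{c_i}$.

\smallskip\noindent\emph{Step 2: the exponents.}
Long edges preserve residues. So the short edges of a path from $0$ start in the classes $0,1,2,\dots$ modulo $h$, in this order. Since $G$ has a vertex in class $h-1$, we get
\begin{equation}\label{eq:cpos}
c_0,\dots,c_{h-2}\ge1 .
\end{equation}
A path from $0$ to $n(G)$ with $b$ long edges has $b\le B$, and it has exactly $B-b+\one\{i<r\}$ short edges starting in class $i$. The two paths of Lemma~\ref{lem:two} together have at most $\min\{\ell,2B\}$ long edges. Hence
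\begin{equation}\label{eq:exponents}
e_i\ge\max\{2B-\ell,0\}+\one\{i<r\},\qquad\text{and so}\qquad \ell-B+e_i\ge\ell/2 .
\end{equation}

\smallskip\noindent\emph{Step 3: partial fractions.}
We have $S(G)=[X^k]\prod_i\frac{\zeta_iX}{1-\zeta_iX}$. Since $0<p<d^{-1}$, two of the $\zeta_i$ are equal only if they are the same monomial in $p$ and $d$. Let $\zeta$ be a value taken by exactly $\mu$ of the $\zeta_i$. For the other indices put $\sigma_i=\zeta_i/(\zeta-\zeta_i)$. In the variable $u=1-\zeta X$, the product equals
\[
\frac{(1-u)^h}{u^\mu}\prod_{i:\,\zeta_i\ne\zeta}\frac{\sigma_i}{1+\sigma_iu}.
\]
For $1\le\nu\le\mu$, the coefficient $C_{\zeta,\nu}$ of $u^{-\nu}$ in this expression is an integer polynomial in the $\sigma_i$, of degree at most $(h-\mu)+(\mu-\nu)=h-\nu$. The product is bounded as $X\to\infty$, so it is a constant plus the sum of its principal parts. Therefore, for all $k\ge1$,
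\begin{equation}\label{eq:pf}
S(G)=\sum_\zeta\zeta^k\sum_{\nu=1}^{\mu}\binom{k+\nu-1}{\nu-1}C_{\zeta,\nu}.
\end{equation}
The inner sum is a polynomial in $k$ and the $\sigma_i$, of total degree at most $h-1\le\ell-1$.

Each $\sigma_i$ equals $\rho/(1-\rho)$ or $-1/(1-\rho)$, where $\rho$ is the smaller of $\zeta_i/\zeta$ and $\zeta/\zeta_i$. This ratio is $p^a$ or $p^ad$ with $a\ge1$, or $p^a/d$ with $a\ge0$. It is at most $\frac12$ unless $\rho=pd$, and in that case $1-\rho=t$. So $t\sigma_i\in\cR$ in all cases. It follows that $t^{\ell-1}$ times the inner sum in~\eqref{eq:pf} is the evaluation of an element of $\cR[\kappa]$.

Let $\zeta=\zeta_i$. If $c_i\ge1$, then $\zeta^k$ supplies a factor $\eta$. If $c_i=0$, then $i=h-1$ by~\eqref{eq:cpos}. In that case $\zeta=1$ and $\mu=1$, so the inner sum does not involve $k$. In both cases, the contribution of $\zeta$ to $t^{\ell-1}d^{-k\ell}\alpha_\ell$ is the evaluation of an element of $\eps^{\ell-B+e_i}\cA$. We define $A_\ell$ as the sum of these elements, and~\eqref{eq:exponents} finishes the proof.
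\end{proof}

Call a pattern \emph{flat} if $c_{h-1}=0$. Setting $\eta=0$ in $A_\ell$ leaves only the terms with $\zeta=1$. These come from flat patterns, and $C_{1,1}=\prod_{i\le h-2}\zeta_i/(1-\zeta_i)$. Thus, for $\ell\ge2$,
\begin{equation}\label{eq:flat}
A_\ell|_{\eta=0}=t^{\ell-1}\sum_{(h,G)\text{ flat}}\sgn(G)\,\eps^{\ell-B}\sum_{g_0,\dots,g_{h-2}\ge1}\ \prod_{i\le h-2}\zeta_i^{g_i}.
\end{equation}

\subsection{The first two polynomials}\label{ss:explicit}

We first note that coefficients can be identified by letting $k\to\infty$. Suppose that $R\in\cR[\kappa,\eta]$ evaluates to $O(d^{-k})$ for each fixed $d$ and $p\in(0,d^{-1})$. If $pd$ is close to $1$, then the functions $k^i(pd)^{ak}$ occurring in $R$ have distinct orders of growth, all larger than $d^{-k}$. So the coefficients of $R$ vanish on an interval of values of $p$, for every $d$. Hence $R=0$.

Write $\beta=w/(1-w)$. Summing the geometric series in~\eqref{eq:alpha12}, and using $w^k=\eps\eta^2$ and $p^k=\eps\eta$, we get
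\[
A_{2,1}=-t\beta,\qquad A_{2,2}=\frac{t\eta^2}{1-w}+\eta(pd-\eta).
\]

The sets in $\mathscr T_3$ are $\{0,r',r\}$ with $0<r'<r<k$, and $\{0,r,k+r'\}$ with $0\le r'<r<k$. So~\eqref{eq:alpha} gives
\[
\alpha_3=d^k\sum_{r=2}^{k-1}(r-1)w^r(1-p^{k-r})-d^{2k}p^k\sum_{r'=0}^{k-1}w^{r'}\sum_{r=r'+1}^{k-1}(1-p^{k-r})(1-p^{r-r'}).
\]
With $n=k-r'$, the innermost sum is $n-\frac{1+p}{1-p}+O(np^n)$. For fixed $p<d^{-1}$ we have $w\le p$ and $k^2p^k=O(d^{-k})$. Extending the sums to infinity, we obtain
\[
A_{3,2}=t^2\beta^2-\eta\bigg[\frac{t\kappa}{1-w}-\frac{t^2(1+p)}{(1-p)(1-w)}-\frac{t^2w}{(1-w)^2}\bigg].
\]

A contribution to $A_{4,2}$ requires $e_i=B-2$. By~\eqref{eq:exponents}, this forces $B=2$ and $c_i=0$. So $A_{4,2}$ comes from the flat patterns with $B=2$ in~\eqref{eq:flat}. In such a pattern, every path from $0$ to $n(G)$ has $r$ short edges and two long edges, one starting in $[0,h)$ and one in $[h,2h)$. The two paths of Lemma~\ref{lem:two} account for all four long edges.

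Hence the stretched blocks are those with $T=\{0,a,k+b,k+c\}$ and $0\le b<a\le c$ in which the free segments $[a,k]$ and $[k+c,2k+b]$ are omitted. The only other free segment is $[k+b,k+a]$, and the forced segments have total length $2c$. Therefore
\[
A_{4,2}=t^3\sum_{0\le b<a\le c}w^c(p^{a-b}-1)=-\frac{t^3(1-p)w}{(1-w)^3(1-pw)} .
\]

The coefficients of $\eps$ and $\eps^2$ in~\eqref{eq:formal} now give
\[
Y_1=\eta+t\beta,\qquad Y_2=(\eta+2t\beta)Y_1-A_{2,2}-A_{3,2}-A_{4,2}.
\]
These are the formulas stated in Theorem~\ref{thm:orders}.

\subsection{The pure powers}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
Let $x$ and $y_0$ be as in~\eqref{eq:theta}. By~\eqref{eq:thetabound}, $t<y_0(2-x)$. So we can fix $\Delta\in(1,2)$ with $t<y_0(\Delta-x)$. For complex $\eps$ and $Q$, set
\[
E(Q,\eps)=\sum_{\ell\ge2}t^{1-\ell}A_\ell|_{\eta=0}\,Q^\ell ,
\]
and expand this using~\eqref{eq:flat}.

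By~\eqref{eq:exponents}, a flat pattern has $\ell\ge2B$. Also $c_i\ge2$ for $i<r$, so $\zeta_i\le x^{c_i}$ for all $i$. Thus, for $|\eps|\le\Delta^{-2}$ and $|Q|\le y_0\Delta$, the term indexed by $(h,G)$ and $g_0,\dots,g_{h-2}$ has modulus at most $x^sy_0^\ell$, where $s=\sum_{i\le h-2}c_ig_i$.

Take any finite collection of these indices. For $k$ large, they stretch to distinct non-trivial $k$-blocks, each with its own values of $s$ and $\ell$ as the numbers of short and long edges. So~\eqref{eq:kraft} shows that $E$ converges absolutely and uniformly on this polydisc, and that $|E|\le xy_0$.

On the circle $|Q|=y_0\Delta$ we have $|Q-t|>xy_0$. By Rouch\'e's theorem, the equation $Q+E(Q,\eps)=t$ has exactly one root $Q(\eps)$ inside the circle, and this root is simple. Hence $Q(\eps)$ is holomorphic in $|\eps|<\Delta^{-2}$. The Taylor series of $Q(\eps)/t$ solves~\eqref{eq:formal} with $\eta=0$, so it equals $1+\sum_j\gamma_j\eps^j$. As $\Delta^{-2}>\frac14$, this proves the first assertion.

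For the second, choose $J\ge1$ with $d^{-(J+1)}<p$ and apply Theorem~\ref{thm:orders}. Its error term, divided by $td^{-k}$, is $o(p^k)$, and so is $\sum_{j>J}\gamma_jd^{-jk}$. After evaluation, $(Y_1-\gamma_1)\eps=p^k$. For $2\le j\le J$, the quantity $(Y_j-\gamma_j)\eps^j$ is bounded by a polynomial in $k$ times $p^kd^{-k}$, so it is $o(p^k)$ as well.
\end{proof}

\section{The shape of the critical curve}\label{sec:shape}

\subsection{Behavior near $p=0$}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(i)]
Each $b_m$ is a rational function of $p$, with poles only where $p^k=1$. The function $\theta$ in~\eqref{eq:theta} is continuous in the complex variable $p$, and it is at most $\frac23$ on $[0,d^{-1}]$. By Lemma~\ref{lem:terms}, the series of Theorem~\ref{thm:series} converges uniformly in a complex neighborhood of this interval. This proves analyticity.

By Lemma~\ref{lem:two}, a non-trivial $k$-block of length $n$ contains the two distinct short edges $\langle0,1\rangle$ and $\langle n-1,n\rangle$. Suppose that it has no other short edge. Write $S$ for a short step and $L$ for a long step. Every path from $0$ to $n$ in the block then has the form $L^b$, $SL^b$, $L^bS$ or $SL^bS$. Considering $n$ modulo $k$ leaves two possibilities:
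\begin{itemize}
\item the block is the union of $SL^b$ and $L^bS$, with $b\ge1$;
\item $k=2$, and the block is the union of $L^{b+1}$ and $SL^bS$, with $b\ge0$.
\end{itemize}
All these unions are blocks, and they have sign $-1$. By absolute convergence, $F(q)=d^kq-p^2c(q)+O(p^3)$ as $p\to0$, uniformly for $q$ near $d^{-k}$, where
\[
c(q)=\sum_{b\ge1}q^{2b}d^{bk+1}+\one\{k=2\}\sum_{b\ge0}q^{2b+1}d^{2b+2}.
\]
The equation $F(q_c)=1-pd$ now gives
\[
q_c(p)=d^{-k}\big(1-pd+c(d^{-k})p^2+O(p^3)\big).
\]
Finally, $c(d^{-k})$ equals $d/(d^k-1)$ for $k\ge3$, and $d/(d-1)$ for $k=2$.
\end{proof}

\subsection{Inflection points}

\begin{proof}[Proof of Theorem~\ref{thm:shape}(ii)]
Fix $d$, and use the variable $P=pd$. On the complex disc $|P|\le1.05$ we have $x<\frac34$, so $\theta=O(d^{-k/2})$ uniformly. By Lemma~\ref{lem:terms}, for large $k$ the series for $q_c$ is holomorphic on this disc, and its terms with $m\ge3$ add up to $O(d^{-5k/2})$.

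On the same disc, the numbers $|p|^k$ and $|w^rp^{k-r}|$, for $r\le k$, are at most $1.05^{2k}d^{-k}$, and $1.05^2<\sqrt2$. Inserting~\eqref{eq:alpha12} into $b_1$ and $b_2$, we obtain, uniformly on the disc,
\begin{equation}\label{eq:profile}
\Gamma_k(P):=d^{2k}\big(q_c-(1-P)d^{-k}\big)=f(P)+f_k(P)+O(d^{-k/2}),
\end{equation}
where
\[
f(P)=\frac{P^2(1-P)^2}{d-P^2},\qquad f_k(P)=(1-P)P^k .
\]
By Cauchy's estimates, \eqref{eq:profile} can be differentiated two or three times on $[0,1]$, with an error of the same order. It suffices to study the zeros of $\Gamma_k''$.

Partial fractions give
\[
f''(P)=-2+\sqrt d\,\bigg[\frac{(\sqrt d-1)^2}{(\sqrt d-P)^3}+\frac{(\sqrt d+1)^2}{(\sqrt d+P)^3}\bigg].
\]
So $f''$ is strictly convex on $[0,1]$, with $f''(0)=2/d$ and $f''(1)=2/(d-1)$. It takes negative values, because $f$ is positive on $(0,1)$ and vanishes at both endpoints. Hence $f''$ has exactly two zeros in $[0,1]$, and both are simple. Fix $P_*<1$ larger than both, and put $P_k=(k-1)/(k+1)$. We have
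\[
f_k''=kP^{k-2}\big(k-1-(k+1)P\big),\qquad f_k'''=k(k-1)P^{k-3}\big(k-2-(k+1)P\big).
\]
We consider three intervals, with $k$ large.
\begin{itemize}
\item On $[0,P_*]$, we have $\Gamma_k''\to f''$ and $\Gamma_k'''\to f'''$ uniformly. So $\Gamma_k''$ has exactly two zeros there, both simple, and it is positive at $0$ and at $P_*$.
\item On $[P_*,P_k]$, we have $f_k''\ge0$, while $f''$ is bounded below by a positive constant. So $\Gamma_k''>0$.
\item On $[P_k,1]$, we have $f_k'''\le-k(k-1)P_k^{k-3}\le-e^{-2}k(k-1)$, so $\Gamma_k'''<0$. Since $\Gamma_k''(P_k)>0$ and $\Gamma_k''(1)=-2k+O(1)$, there is exactly one zero, and it is simple.
\end{itemize}
This gives the three zeros and the stated signs.
\end{proof}

\end{document}
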